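# A short proof of strong unique continuation for fractional powers of elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Ferrero and Rüland proved strong unique continuation for higher order fractional Schrödinger operators with Hardy-type potentials. We give a short proof of their results. For the fractional Laplacian it rests on Parseval's identity for Hermite polynomials, the Mellin transform and the Beta integral. A perturbation of the same computation, followed by a quasi-analyticity argument, handles variable coefficients. The proof covers every non-integer order and critical potentials of any size.

## 1. Introduction

Let $n\ge1$ and $\gamma=m+s$, where $m\ge0$ is an integer and $0<s<1$. We write $\|\cdot\|$ and $\|\cdot\|_E$ for the norms of $L^2(\mathbb R^n)$ and $L^2(E)$, and $B_r$ for the ball of radius $r$ about $0$. A function $g$ is *flat* if $\|g\|_{B_r}=O(r^N)$ as $r\to0$ for every $N$. Put
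$$[g]_\tau=\big\||x|^{-\tau-n/2}g\big\|.$$
By dyadic decomposition, $g\in L^2$ is flat if and only if $[g]_\tau<\infty$ for all $\tau>0$.

Let $a\in C^{2m,1}_{\rm loc}(\mathbb R^n)$ be a real, symmetric, bounded, uniformly elliptic matrix field with $a(0)=I$. The operator $L=-\operatorname{div}(a\nabla)$ is self-adjoint, nonnegative and injective on $L^2(\mathbb R^n)$. Its powers are defined by the spectral theorem. If $a=I$, then $\operatorname{Dom}(L^\gamma)=H^{2\gamma}(\mathbb R^n)$.

**Theorem A.** *Let $u\in\operatorname{Dom}(L^\gamma)$ be flat. Suppose that for some $R>0$ and $M<\infty$,*
$$|L^\gamma u|\le M\sum_{k=0}^m|x|^{k-2\gamma}|\nabla^ku|\quad\text{a.e. in }B_R.\tag{1.1}$$
*Then $u\equiv0$ in $\mathbb R^n$.*

The central estimate is the following. Call $\tau$ *admissible* if $\tau\in\mathbb N+\frac12$ and $\tau>2\gamma+3$.

**Theorem B.** *Let $u\in H^{2\gamma}(\mathbb R^n)$, and suppose that $u$ and $f=(-\Delta)^\gamma u$ are both flat. For admissible $\tau$ and integers $0\le k\le2\gamma$,*
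$$\tau^{\gamma-k}[\nabla^ku]_{\tau-k}\le C(n,\gamma)\,[f]_{\tau-2\gamma}.$$

### Previous results

For $\gamma<1$, strong unique continuation was proved through the Caffarelli–Silvestre extension by Fall–Felli [FaF], Rüland [Rü] and, for variable coefficients, Yu [Yu]. Felli–Ferrero [FeF] treated $\gamma$-harmonic functions for $1<\gamma<2$.

To my knowledge, the best results on (1.1) for general $\gamma$ are those of García-Ferrero and Rüland [GR].

- Their Theorem 1 has $a=I$ and only the term $k=0$. It allows any $M$ if $\gamma>\frac12$. It needs small $M$ if $\gamma=\frac12$, and an extra factor $|x|^\epsilon$ if $\frac14<\gamma<\frac12$.
- Their Theorem 2 ($a=I$) and Theorem 3 (variable $a$) allow the whole sum when $\gamma>\frac14$. The term $k=m$ needs a small constant if $s=\frac12$, and an extra factor $|x|^\epsilon$ if $s<\frac12$.
- Their Theorem 4 is unique continuation from sets of positive measure.

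The hypotheses of their Theorems 1–3 imply (1.1) for every $R$, with $M=M(R)$. Their proof uses a system of degenerate extension problems, iterated Carleman estimates with convexified weights, boundary–bulk interpolation, doubling estimates, a blow-up, and weak unique continuation at the degenerate boundary.

Seo [Se] proved weak unique continuation without the extension. Recently Prasad [Pr] proved strong unique continuation without it, for $(-\Delta)^su=Vu$ with $0<s<1$, $n\ge3$ and $V\in L^{n/2s}_{\rm loc}$. He uses the endpoint estimates of Jerison–Kenig and Stein, analytic interpolation, analyticity of $s$-harmonic functions, and antilocality. His theorem covers subcritical Hardy potentials for all $s$, as well as potentials not covered here. It does not cover $|x|^{-2s}$, higher orders, gradient terms or variable coefficients.

### What is new

Section 2 is a complete proof of Theorem B and of Theorems 1 and 2 of [GR]. It uses no extension, cutoff, compactness argument or earlier unique continuation theorem.

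Sections 3 and 4 prove Theorem A, and hence Theorem 3 of [GR]. The only unique continuation result they use is the classical interior one for second order equations. Section 5 deduces Theorem 4 of [GR]. The restriction $\gamma>\frac14$, the smallness conditions and the factors $|x|^\epsilon$ all disappear.

### Sources of the ideas

The Gaussian weight and its spectral gap come from parabolic Carleman estimates; see Escauriaza [Es]. Eilertsen [Ei] proved power-weight inequalities for $(-\Delta)^\gamma$ on classes of Schwartz functions. From these, Stan [St] derived Gaussian-weight inequalities for $(-\Delta-\partial_t)^s$ that contain the Gamma quotient used below. Moments and Mellin transforms of the heat flow are used for unique continuation from open sets in [FKU, FL]. The plan of first improving flatness to exponential decay is familiar from Regbaoui [Re]. No result of these papers is used in the proofs.

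Throughout, constants are independent of $\tau$.

## 2. The fractional Laplacian

### 2.1. A Plancherel formula

Let $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. A power weight is a superposition of Gaussians: for $\tau>0$,
$$\int_0^\infty G_t(x)\,t^{-\tau-1}dt=\kappa(\tau)|x|^{-2\tau-n},\qquad \kappa(\tau)=\pi^{-n/2}4^\tau\,\Gamma(\tau+\tfrac n2).\tag{2.1}$$
For admissible $\tau$ and a function $v(x,t)$, define
$$\|v\|_*^2=\frac1{\kappa(\tau)}\int_0^\infty\!\!\int_{\mathbb R^n}|v(x,t)|^2\,G_t(x)\,dx\;t^{-\tau-1}dt.$$
If $g$ depends only on $x$, then (2.1) and Stirling's formula give
$$\|g\|_*=[g]_\tau,\qquad \|t^{\beta/2}g\|_*\asymp\tau^{-\beta/2}[g]_{\tau-\beta}\quad(0\le\beta\le2\gamma).\tag{2.2}$$

The Hermite polynomials $(-\partial)^\alpha G_t/G_t$ form an orthogonal basis of $L^2(G_t\,dx)$, with squared norms $\alpha!\,(2t)^{-|\alpha|}$. Set
$$v_\alpha(t)=\int v(x,t)\,(-\partial)^\alpha G_t(x)\,dx=\big(\partial^\alpha e^{t\Delta}v(\cdot,t)\big)(0).$$
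Parseval's identity reads
$$\int|v|^2G_t\,dx=\sum_\alpha\frac{(2t)^{|\alpha|}}{\alpha!}|v_\alpha(t)|^2.\tag{2.3}$$
Let $\tilde v(\alpha,z)=\int_0^\infty t^{z-1}v_\alpha(t)\,dt$ be the Mellin transform. Plancherel's theorem in the variable $\log t$ gives
$$\|v\|_*^2=\frac1{2\pi\kappa(\tau)}\sum_\alpha\frac{2^{|\alpha|}}{\alpha!}\int_{\operatorname{Re}z=(|\alpha|-\tau)/2}|\tilde v(\alpha,z)|^2\,|dz|=:\int|\tilde v|^2d\mu.\tag{2.4}$$

Derivatives shift the index: $(\partial^\nu v)_\alpha=v_{\alpha+\nu}$. Since $(\alpha+\nu)!/\alpha!\le|\alpha+\nu|^{|\nu|}$, applying (2.3) to $\partial^\nu v$ yields
$$\|t^{k/2}\nabla^kv\|_*^2\le C\int|\alpha|^k|\tilde v|^2d\mu\tag{2.5}$$
whenever $\|v\|_*<\infty$ and $v(\cdot,t)\in H^k$.

On the support of $\mu$ we have $\operatorname{Re}z\in\frac14+\frac12\mathbb Z$ and $|\alpha|=\tau+2\operatorname{Re}z$. Hence, for every integer $j\ge0$,
$$|z+j|\ge\tfrac14,\qquad 1+|\alpha|\le1+\tau+2|z+j|\le10\,\tau|z+j|.\tag{2.6}$$

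### 2.2. Proof of Theorem B

Put $F=t^\gamma f$, and regard $u$ as a function of $(x,t)$ that is constant in $t$. Fix $\alpha$ and let $b=|\alpha|/2+n/4$. We have
$$u_\alpha(t)=(2\pi)^{-n}\int(i\xi)^\alpha e^{-t|\xi|^2}\hat u(\xi)\,d\xi,$$
and $f_\alpha$ is the same integral with an extra factor $|\xi|^{2\gamma}$. By Fubini's theorem,
$$u_\alpha(t)=\frac1{\Gamma(\gamma)}\int_t^\infty(\sigma-t)^{\gamma-1}f_\alpha(\sigma)\,d\sigma.\tag{2.7}$$

By Cauchy–Schwarz in $\xi$, both $u_\alpha$ and $F_\alpha$ are $O(t^{-b})$ as $t\to\infty$. By flatness, $\|u\|_*$ and $\|F\|_*$ are finite for every admissible $\tau$. So, by (2.3) and Cauchy–Schwarz, the Mellin integrals of $u_\alpha$ and $F_\alpha$ converge absolutely at $t=0$ for every $z$. Thus $\tilde u(\alpha,\cdot)$ and $\tilde F(\alpha,\cdot)$ are holomorphic in the half-plane $\operatorname{Re}z<b$.

For $0<\operatorname{Re}z<b$, (2.7) and the Beta integral give
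$$\tilde u(\alpha,z)=\frac{\Gamma(z)}{\Gamma(z+\gamma)}\,\tilde F(\alpha,z).\tag{2.8}$$
By analytic continuation, (2.8) also holds on the line $\operatorname{Re}z=(|\alpha|-\tau)/2$.

On all the lines $\operatorname{Re}z\in\frac14+\frac12\mathbb Z$ we have the uniform bound
$$\left|\frac{\Gamma(z)}{\Gamma(z+\gamma)}\right|\le C|z|^{-\gamma}.$$
For bounded $z$ this is clear, because the lines avoid the poles. For large $z$ with $\operatorname{Re}z>0$ it is Stirling's formula. For large $z$ with $\operatorname{Re}z<0$, apply Stirling's formula to
$$\frac{\Gamma(z)}{\Gamma(z+\gamma)}=\frac{\sin\pi(z+\gamma)}{\sin\pi z}\cdot\frac{\Gamma(1-z-\gamma)}{\Gamma(1-z)},$$
where the quotient of sines has modulus at most $\sqrt2$ on these lines.

Now (2.5), (2.6) with $j=0$, and $k\le2\gamma$ give
$$\|t^{k/2}\nabla^ku\|_*^2\le C\tau^k\int|z|^{k-2\gamma}|\tilde F|^2d\mu\le C\tau^k\|t^\gamma f\|_*^2.$$
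By (2.2), this says $\tau^{-k/2}[\nabla^ku]_{\tau-k}\le C\tau^{k/2-\gamma}[f]_{\tau-2\gamma}$. ∎

### 2.3. Proof of Theorems 1 and 2 of [GR]

Let $a=I$, let $u$ be flat and satisfy (1.1), and put $f=(-\Delta)^\gamma u$. If $m\ge1$, the interpolation inequality
$$\|\nabla^ku\|_{B_r}\le Cr^{-k}\,\|u\|_{B_r}^{1-k/2m}\,\|u\|_{H^{2m}(B_1)}^{k/2m}\qquad(r\le1)$$
shows that $\nabla^ku$ is flat for $k\le m$. So for every $m\ge0$, (1.1) shows that $f$ is flat.

By (1.1) and Theorem B,
$$[f]_{\tau-2\gamma}\le M\sum_{k\le m}[\nabla^ku]_{\tau-k}+R^{2\gamma-\tau-n/2}\|f\|\le CM\tau^{-s}[f]_{\tau-2\gamma}+R^{2\gamma-\tau-n/2}\|f\|.$$
The left side is finite, so for large $\tau$ we may absorb the first term on the right. This gives
$$\big\|(R/|x|)^{\tau-2\gamma+n/2}f\big\|\le2\|f\|.$$
Letting $\tau\to\infty$ shows that $f=0$ in $B_R$. In [GR] the radius $R$ is arbitrary. Hence $|\xi|^{2\gamma}\hat u=0$, and $u\equiv0$. ∎

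## 3. Variable coefficients: exponential decay

We now expand the multiplier in (2.8) into partial fractions $\sum_jc_j/(z+j)$ and perturb each term. From here on, constants may depend on $a$ and $u$.

### 3.1. Standard facts

**Finite speed of propagation** (see [Si]). Let $\Lambda^2=\sup|a|$. If $\varphi$ is supported in $\overline B_r$, then $\cos(\sigma\sqrt L)\varphi$ is supported in $\overline B_{r+\Lambda|\sigma|}$.

By duality, $\|\cos(\sigma\sqrt L)g\|_{B_r}\le\|g\|_{B_{r+\Lambda|\sigma|}}$. Since $e^{-tL}=(4\pi t)^{-1/2}\int_{\mathbb R} e^{-\sigma^2/4t}\cos(\sigma\sqrt L)\,d\sigma$, it follows that
$$\|g\|_{B_\rho}\le A\rho^N\ \text{ for all }\rho\ge r\quad\Longrightarrow\quad\|e^{-tL}g\|_{B_r}\le C_NA\,(r+\sqrt t)^N.\tag{3.1}$$

**Interior estimates.** For $v\in\operatorname{Dom}(L)$ we have Caccioppoli's inequality
$$\|\nabla v\|_{B_r}^2\le C\|v\|_{B_{2r}}\big(r^{-2}\|v\|_{B_{2r}}+\|Lv\|_{B_{2r}}\big).\tag{3.2}$$
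Also $\operatorname{Dom}(L^m)\subset H^{2m}_{\rm loc}$, and $L^m$ is an elliptic differential operator with locally Lipschitz coefficients. Its interior estimate [ADN], rescaled, gives for $k\le2m$, $|x|\le1$ and $h\le1$
$$h^k\|\nabla^kv\|_{B(x,h)}\le C\big(\|v\|_{B(x,2h)}+h^{2m}\|L^mv\|_{B(x,2h)}\big).\tag{3.3}$$

### 3.2. Splitting $u$ into flat pieces

Let $u\in\operatorname{Dom}(L^\gamma)$ and $f=L^\gamma u$. Consider kernels $\psi\in L^1_{\rm loc}[0,\infty)$ that have a convergent expansion $\psi(\sigma)=\sum_{k\ge0}d_k\sigma^{\gamma-1-k}$ for large $\sigma$. Set
$$T_\psi(t)=t^\gamma\int_0^\infty\psi(\sigma)\,e^{-t\sigma L}f\,d\sigma.$$
By the spectral theorem, the improper integral converges in $L^2$. For $\psi=(\sigma-l)_+^{\gamma-1}$ with $l\ge0$, it equals $\Gamma(\gamma)e^{-ltL}u$.

**Lemma 1.** *Given $\psi$ and $N$, there are numbers $b_1,\dots,b_K$ and $C$ with the following property. If $\|f\|_{B_\rho}\le A\rho^N$ for all $\rho\ge r$, then*
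$$\Big\|T_\psi(t)-\sum_{l=1}^Kb_l\,e^{-ltL}u\Big\|_{B_r}\le CA\,t^\gamma(r+\sqrt t)^N.$$

*Proof.* Take $K>\gamma+N/2$. For large $\sigma$,
$$(\sigma-l)^{\gamma-1}=\sum_{k\ge0}\binom{\gamma-1}k(-l)^k\sigma^{\gamma-1-k}.$$
None of the binomial coefficients vanishes, because $\gamma\notin\mathbb N$. Solving a Vandermonde system, we find $b_l$ such that
$$\psi_0:=\psi-\frac1{\Gamma(\gamma)}\sum_{l=1}^Kb_l(\sigma-l)_+^{\gamma-1}=O(\sigma^{\gamma-1-K})\qquad(\sigma\to\infty).$$
The difference to be estimated is $T_{\psi_0}(t)$. Apply (3.1) under the integral, and note that $\int|\psi_0|(1+\sigma)^{N/2}d\sigma<\infty$. ∎

For integers $j\ge0$, let $v_j=T_\psi$ with $\psi=(1+\sigma)^{\gamma-1-j}$. Put
$$c_j=\frac{(-1)^j}{\Gamma(\gamma)}\binom{\gamma-1}j,\qquad\text{so that}\quad|c_j|\le C(1+j)^{-\gamma}.$$

**Lemma 2.** *With $C$ independent of $j$ and $t$:*

1. *$\|(1+j+tL)v_j(t)\|\le C(1+t^\gamma)$. In particular, $\|v_j\|^2+t\|\nabla v_j\|^2\le C(1+t^{2\gamma})/(1+j)$.*
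2. *$(j-t\partial_t+tL)v_j=t^\gamma f$.*
3. *$u=\sum_jc_jv_j(t)$ in $L^2$, for every $t>0$.*
4. *If $u$ and $f$ are flat, then $\|(1+\sqrt t)v_j\|_*$ and $\|\sqrt t\,\nabla v_j\|_*$ are finite for every admissible $\tau$.*

*Proof.* We have $v_j(t)=\phi_j(tL)u$, where
$$\phi_j(\lambda)=\lambda^\gamma\int_0^\infty(1+\sigma)^{\gamma-1-j}e^{-\sigma\lambda}d\sigma=\lambda^je^\lambda\int_\lambda^\infty\sigma^{\gamma-1-j}e^{-\sigma}d\sigma.$$
For $j\ge\gamma+1$ the first integral is at most $\min\big((j-\gamma)^{-1},\lambda^{-1}\big)$. For the finitely many other $j$, it is $O(\lambda^{-\gamma})$ when $\lambda\le1$ and $O(\lambda^{-1})$ when $\lambda\ge1$. Hence $(1+j+\lambda)\phi_j(\lambda)\le C(1+\lambda^\gamma)$, which gives (1).

The second formula shows that $(j+\lambda)\phi_j-\lambda\phi_j'=\lambda^\gamma$, which gives (2).

The binomial series gives $\sigma^{\gamma-1}/\Gamma(\gamma)=\sum_jc_j(1+\sigma)^{\gamma-1-j}$. Since $\sum|c_j|/(1+j)<\infty$, we may integrate termwise and obtain $\sum_jc_j\phi_j(\lambda)=1$ for $\lambda>0$. Together with (1), this gives (3).

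For (4), fix $j$ and $N$, and let $t\le1$ and $r\ge\sqrt t$. Lemma 1 and (3.1) give $\|v_j(t)\|_{B_r}\le C_{j,N}\,r^N$. Then (3.2) and (1) give $t\|\nabla v_j(t)\|_{B_r}^2\le C_{j,N}\,r^N$. Summing over the radii $r=2^i\sqrt t$,
$$\int\big(|v_j|^2+t|\nabla v_j|^2\big)G_t\,dx=O(t^{(N-n)/2}).$$
As $N$ is arbitrary, the integrals in (4) converge at $t=0$. They converge at infinity by (1). ∎

### 3.3. The perturbed Carleman estimate

**Proposition 3.** *If $u$ and $f=L^\gamma u$ are flat, then for admissible $\tau$,*
$$\tau^\gamma[u]_\tau\le C[f]_{\tau-2\gamma}+(C\tau)^\tau.$$

*Proof.* Let $\varepsilon=\delta/\tau$, where $\delta\in(0,1)$ will be chosen depending only on $n$ and $a$. Take $\chi\in C_c^\infty(B_{2\varepsilon})$ with $0\le\chi\le1$, $\chi=1$ on $B_\varepsilon$, and $|\nabla^k\chi|\le C\varepsilon^{-k}$ for $k\le2$. By Lemma 2(2), $w_j=\chi v_j$ satisfies
$$(j-t\partial_t-t\Delta)w_j=F+\sqrt t\,\operatorname{div}\Phi_j+e_j,\tag{3.4}$$
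where
$$F=t^\gamma\chi f,\qquad\Phi_j=\sqrt t\,(a-I)\nabla w_j,\qquad e_j=t\big(v_jL\chi-2a\nabla\chi\cdot\nabla v_j\big).$$

The error $e_j$ vanishes on $B_\varepsilon$, and Lemma 2(1) gives $\|e_j(t)\|^2\le C\varepsilon^{-4}(1+t^{2\gamma+2})/(1+j)$. Bound $G_t$ by its value at $|x|=\varepsilon$ and use (2.1). This yields
$$\|e_j\|_*^2\le C\varepsilon^{-2\tau-n-4}/(1+j).\tag{3.5}$$
For the divergence term, the index shift used for (2.5) gives
$$\int(1+|\alpha|)^{-1}\big|(\sqrt t\,\operatorname{div}\Phi)^\sim\big|^2d\mu\le C\|\Phi\|_*^2.\tag{3.6}$$

Since $\partial_tG_t=\Delta G_t$, the $\alpha$-th coefficient of the left side of (3.4) is $(j-t\frac d{dt})(w_j)_\alpha$. Its Mellin transform is $(z+j)\tilde w_j$. This step is legitimate: by Lemma 2(4) and (3.4)–(3.6), both $(w_j)_\alpha$ and $t\frac d{dt}(w_j)_\alpha$ lie in $L^2(t^{|\alpha|-\tau-1}dt)$. By (2.6) and (3.6),
$$X_j:=\int|z+j|\,|\tilde w_j|^2d\mu\le3\int\frac{|\tilde F|^2}{|z+j|}d\mu+C\tau\|\Phi_j\|_*^2+12\|e_j\|_*^2<\infty.$$
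On $B_{2\varepsilon}$ we have $|a-I|\le C\varepsilon$. So (2.5) and (2.6) give
$$\tau\|\Phi_j\|_*^2\le C\varepsilon^2\tau^2X_j=C\delta^2X_j.$$
Fix $\delta$ so small that this term is absorbed, for all $j$ at once.

The sequence $(c_j)$ lies in $\ell^p$ for some $1<p<\infty$. On the support of $\mu$, the sequences $(|z+j|^{-1})_j$ are uniformly bounded in $\ell^{p'}$. Hence $\sum_j|c_j|/|z+j|\le C$ there. By Cauchy–Schwarz,
$$\Big|\sum_{j\le J}c_j\tilde w_j\Big|^2\le C\sum_j|c_j|\,|z+j|\,|\tilde w_j|^2.$$
Integrate against $\mu$ and let $J\to\infty$, using Lemma 2(3) and Fatou's lemma in $t$. With (3.5), we get
$$[\chi u]_\tau^2\le C\sum_j|c_j|X_j\le C\|F\|_*^2+C\varepsilon^{-2\tau-n-4}.$$
Finally, $\|F\|_*\le C\tau^{-\gamma}[f]_{\tau-2\gamma}$ by (2.2), and $[(1-\chi)u]_\tau\le\varepsilon^{-\tau-n/2}\|u\|$. Since $\varepsilon=\delta/\tau$, the proposition follows. ∎

**Proposition 4.** *Under the hypotheses of Theorem A, there is $c>0$ such that $g=L^mu$ and $f=L^\gamma u=L^sg$ satisfy*
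$$\|g\|_{B_r}+\|f\|_{B_r}\le Ce^{-c/r}\qquad(r>0).\tag{3.7}$$

*Proof.* We may assume $R\le1$. Exactly as in §2.3, $f$ is flat.

The function $g$ is flat too. Indeed, $|\lambda^m-t^{-m}(1-e^{-t\lambda})^m|\le Ct^s\lambda^\gamma$, so (3.1) gives
$$\|g\|_{B_r}\le Ct^s\|f\|+C_Nt^{-m}(r+\sqrt t)^N.$$
Take $t=r^K$ with $K$ large, and then take $N$ large.

Apply Proposition 3 to $u$. Apply it also to $g$, with $(s,\tau-2m)$ in place of $(\gamma,\tau)$. This gives
$$\tau^m[u]_\tau+[g]_{\tau-2m}\le C\tau^{-s}[f]_{\tau-2\gamma}+(C\tau)^\tau.\tag{3.8}$$
Cover $B_R\setminus\{0\}$ by balls $B(x_i,|x_i|/\tau)$ whose doubles have bounded overlap. On each double, $|x|$ and $|x|^{-\tau}$ vary by bounded factors. Summing the weighted squares of (3.3), we obtain for $k\le m$
$$[\mathbf 1_{B_R}\nabla^ku]_{\tau-k}\le C\tau^k\big([u]_\tau+\tau^{-2m}[g]_{\tau-2m}\big).$$
Together with (1.1) and (3.8), this yields
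$$[f]_{\tau-2\gamma}\le C\tau^{-s}[f]_{\tau-2\gamma}+(C\tau)^\tau.$$

Absorb the first term and use (3.8) again. For large admissible $\tau$ we get $[f]_{\tau-2\gamma}+[g]_{\tau-2m}\le(C_1\tau)^\tau$. Hence, for $r\le1$,
$$\|f\|_{B_r}+\|g\|_{B_r}\le r^{-2\gamma}(C_1r\tau)^\tau.$$
For small $r$, take the largest admissible $\tau\le1/(eC_1r)$ to obtain (3.7). For the remaining $r$, enlarge $C$. ∎

## 4. Exponential decay forces vanishing

Since $L$ is injective, Theorem A follows from Proposition 4 and the next result.

**Proposition 5.** *If $g\in\operatorname{Dom}(L^s)$ and $f=L^sg$ satisfy (3.7), then $g=0$.*

We use the classical interior theorem ([AKS]; [Hö, §17.2]). Let $A$ be real, symmetric, positive definite and locally Lipschitz on a connected open set. Then a weak solution of $\operatorname{div}(A\nabla V)=0$ that vanishes to infinite order at one point is zero.

We also use standard properties of $\Psi(\xi)=\xi^sK_s(\xi)$, where $K_s$ is the modified Bessel function [DLMF, Ch. 10]. It is holomorphic for $\operatorname{Re}\xi>0$ and continuous for $\operatorname{Re}\xi\ge0$, with
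$$\Psi(0)\ne0,\qquad|\Psi(\xi)|\le C(1+|\xi|)e^{-\operatorname{Re}\xi},\qquad\Psi''+\frac{1-2s}\xi\Psi'=\Psi.$$
The formula $K_s=\frac\pi{2\sin\pi s}(I_{-s}-I_s)$ gives
$$\Psi(\xi)=E_0(\xi)+\xi^{2s}E_1(\xi),$$
where $E_0$ and $E_1$ are even entire functions bounded by $C(1+|\xi|)e^{|\operatorname{Re}\xi|}$.

*Proof of Proposition 5.* Let $V(y)=\Psi(y\sqrt L)g$. This is the extension of Stinga–Torrea [ST], taken at complex $y$. It is holomorphic in $\operatorname{Re}y>0$ with values in $\operatorname{Dom}(L)$, and
$$V''+\frac{1-2s}yV'=LV.\tag{4.1}$$

**Step 1: high order vanishing for small $y$.** Let $\varphi\in C_c^\infty(B_1)$. The functions $\varphi_r(x)=r\varphi(x/r)$, $r\le1$, are bounded in $H^1$. So
$$H_r(y)=\frac1{1+y}\int g\,\Psi(y\sqrt L)\varphi_r\,dx$$
is holomorphic in the right half-plane, continuous on its closure, and bounded uniformly in $r$. For $y=i\eta$,
$$(1+y)H_r(y)=\int g\,E_0(i\eta\sqrt L)\varphi_r\,dx+y^{2s}\int f\,E_1(i\eta\sqrt L)\varphi_r\,dx.$$

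By the Paley–Wiener–Schwartz theorem, $\zeta\mapsto E_k(i\eta\zeta)$ is the Fourier transform of an even distribution supported in $[-|\eta|,|\eta|]$. Mollify this distribution, use finite speed of propagation, and pass to the limit. This shows that $E_k(i\eta\sqrt L)\varphi_r$ is supported in $\overline B_{r+\Lambda|\eta|}$. Its $L^2$ norm is bounded for $|\eta|\le1$. By (3.7),
$$|H_r(i\eta)|\le Ce^{-c/(r+\Lambda|\eta|)}\qquad(|\eta|\le1).$$

Now $\log|H_r|$ is at most the Poisson integral of its boundary values. For $0<y<1$, the Poisson kernel is at least $1/(2\pi y)$ on $|\eta|\le y$. Hence
$$\log|H_r(y)|\le C-\frac1{2\pi y}\int_{-y}^y\frac{c\,d\eta}{r+\Lambda|\eta|}=C-\frac{c'}y\log\Big(1+\frac{\Lambda y}r\Big),\qquad c'=\frac c{\pi\Lambda}.$$
Thus, for each $\varphi$ and each $y\in(0,1)$,
$$\int V(y)(x)\,\varphi(x/r)\,dx=O(r^{c'/y-1})\qquad(r\to0).\tag{4.2}$$

**Step 2: infinite order vanishing for all $y$.** We use the usual approximation by harmonic functions, as in Campanato's and Caffarelli's proofs of the Schauder estimates. Consider the statement
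$$(P_\beta)\qquad\|V(y)\|_{B_r}\le Cr^{\beta+n/2}\ \text{ for }r\le1,\ \text{ locally uniformly in }\operatorname{Re}y>0.$$
It is trivial for $\beta=-\frac n2-\frac14$. We show that if $\beta\notin\mathbb Z$, then $(P_\beta)$ implies $(P_{\beta'})$ with $\beta'=\beta+1$. All bounds below are locally uniform in $y$.

By (4.1) and Cauchy's estimates in $y$, $LV$ satisfies the same bound as $V$. By (3.2), $\|\nabla V\|_{B_r}\le Cr^{\beta-1+n/2}$. For $i\ge0$ let $r_i=2^{-i}$, and let $h_i$ be harmonic in $B_{r_i}$ with $V-h_i\in H^1_0(B_{r_i})$. Then
$$-\Delta(V-h_i)=LV+\operatorname{div}\big((a-I)\nabla V\big).$$
Since $|a-I|\le Cr_i$ in $B_{r_i}$, the energy estimate and Poincaré's inequality give
$$\|V-h_i\|_{B_{r_i}}\le Cr_i^2\big(\|LV\|_{B_{r_i}}+\|\nabla V\|_{B_{r_i}}\big)\le Cr_i^{\beta'+n/2}.$$
So the harmonic functions $q_0=h_0$ and $q_i=h_i-h_{i-1}$ satisfy $|\nabla^kq_i|\le C_kr_i^{\beta'-k}$ on $B_{r_i/2}$.

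Let $D$ be the least nonnegative integer greater than $\beta'$. Let $Pq_i$ be the sum of the terms of degree less than $D$ in the Taylor series of $q_i$ at $0$. The series $p_y=\sum_iPq_i$ converges to a polynomial whose coefficients are holomorphic in $y$. On $B_{r_l/2}$,
$$|h_l-p_y|\le\sum_{i\le l}|q_i-Pq_i|+\sum_{i>l}|Pq_i|\le C\sum_{i\le l}r_i^{\beta'-D}r_l^D+C\sum_{i>l}\sum_{0\le k<D}r_i^{\beta'-k}r_l^k\le Cr_l^{\beta'}.$$
Therefore $\|V(y)-p_y\|_{B_r}\le Cr^{\beta'+n/2}$.

Suppose $p_y\ne0$. Its lowest nonzero homogeneous part has some degree $d<\beta'$. Choose $\varphi$ not orthogonal to that part. Then the integral in (4.2) is asymptotic to a nonzero multiple of $r^{n+d}$. This is impossible when $y\in(0,1)$ and $c'/y>n+\beta'+1$. So $p_y=0$ for all small $y>0$, and by holomorphy for all $y$. This proves $(P_{\beta'})$.

**Step 3: conclusion.** By (4.1), $V$ is a weak solution of
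$$\partial_y(y^{1-2s}\partial_yV)+\operatorname{div}_x(y^{1-2s}a\nabla_xV)=0\qquad\text{in }\mathbb R^n\times(0,\infty).$$
By Step 2, it vanishes to infinite order at the interior point $(0,1)$. The classical theorem gives $V\equiv0$. Since $V(y)\to\Psi(0)g$ in $L^2$ as $y\downarrow0$, we conclude that $g=0$. ∎

This completes the proof of Theorem A.

## 5. Sets of positive measure

The following is Theorem 4 of [GR]. As in de Figueiredo–Gossez [dFG], we show that a solution is flat at a density point of its zero set.

**Corollary C.** *Let $u\in\operatorname{Dom}(L^\gamma)$ satisfy $|L^\gamma u|\le M|u|$ in $\mathbb R^n$. If $u$ vanishes on a measurable set $E$ of density one at $0$, then $u\equiv0$.*

*Proof.* Fix $N$ and put $A(r)=\sup_{\rho\ge r}\rho^{-N}\|u\|_{B_\rho}$. This is finite and nonincreasing in $r$. Lemma 1 with $\psi=\sigma^{\gamma-1}/\Gamma(\gamma)$ and $t=r^2$ gives
$$\|u-U_r\|_{B_r}\le Cr^{2\gamma+N}A(r),\qquad U_r=\sum_{l=1}^Kb_l\,e^{-lr^2L}u.$$
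By Aronson's bound [Ar], the kernel of $e^{-tL}$ is at most $Ct^{-n/2}e^{-c|x-x'|^2/t}$. Summing over dyadic annuli gives $\sup_{B_r}|U_r|\le Cr^{N-n/2}A(r)$. Since $u=0$ on $E$, there is $r_0>0$ such that for $r\le r_0$,
$$r^{-N}\|u\|_{B_r}\le C\Big(r^{2\gamma}+\big(r^{-n}|B_r\setminus E|\big)^{1/2}\Big)A(r)\le\tfrac12A(r).$$
Hence $A(r)\le\max\{A(r_0),\frac12A(r)\}$, and so $A(r)\le A(r_0)$ for all $r\le r_0$. As $N$ is arbitrary, $u$ is flat. Theorem A applies with $R=1$. ∎
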